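\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{array,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Sets}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}

\title{Integrality-Gap Bounds for Weighted Set Cover\\ Below the Harmonic Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the weighted $k$-set cover problem, a ground set must be covered at minimum
weight by given sets of at most $k$ elements each.  The greedy algorithm shows
that the natural LP has integrality gap at most $H_k=\ln k+O(1)$.  Later
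algorithms improve on the factor $H_k$ by less than $0.65$ for unit weights and
large $k$, and by only $o(1)$ for general weights.  We show that the improvement
can be made unbounded, for arbitrary weights: the integrality gap is at most
$\ln k-\frac16\ln\log^*k+O(1)$.  Independent rounding followed by the greedy
algorithm achieves this factor.  We also give an LP-relative
$(H_k-1/144)$-approximation for every $k\ge2$.  The main bound depends only on
the average set size, and so it also improves the Arnautov--Payan bound on the
domination number.
\end{abstract}

\section{Introduction}

An instance of the \emph{weighted $k$-set cover problem} consists of a finite
ground set and a family of subsets, each with at most $k$ elements and a
nonnegative weight.  The goal is a subfamily of minimum weight that covers the
ground set.  For $k=2$ this is the edge cover problem, which is solvable in
polynomial time.  For $k\ge3$ it is NP-hard.

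The standard guarantee is the harmonic number $H_k=1+\frac12+\dots+\frac1k$.
Johnson and Lov\'asz proved it for the greedy algorithm with unit weights, and
Chv\'atal for general weights \cite{johnson,lovasz,chvatal}.  The analyses of
Lov\'asz and Chv\'atal compare the greedy cover with the natural LP relaxation,
so $H_k$ also bounds the integrality gap.  In the other direction, Trevisan
showed that approximation within $\ln k-O(\ln\ln k)$ is NP-hard
\cite{trevisan}.

Gupta, Lee, and Li ask where the truth lies between these two bounds
\cite{gupta}.  The first thing to decide is whether $H_k$ is optimal up to an
additive constant.  To our knowledge this has been open for both the
approximation factor and the integrality gap, even with unit weights.  We show
that the answer is no in both cases.  Let $\log^*$ be the iterated binary
logarithm, and put
\[
 \alpha(k):=\ln k-\tfrac16\ln\log^*k+7 .
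\]

\begin{theorem}\label{thm:main}
For all $k\ge2$, the integrality gap of the natural weighted $k$-set cover LP is
at most $\alpha(k)$.  In particular, it is at most $H_k-\omega(1)$ as
$k\to\infty$.
\end{theorem}

The algorithm behind the bound is simple.  It applies randomized rounding at a
rate slightly below $\ln k$ and covers the remaining elements greedily.

\begin{corollary}\label{cor:algorithm}
A randomized algorithm finds a cover of expected weight at most $\alpha(k)$
times the LP optimum.  Its running time is polynomial in the input size, with an
exponent independent of $k$.
\end{corollary}

The saving in Theorem~\ref{thm:main} grows very slowly, and $\alpha(k)$ is below
$H_k$ only for enormous $k$.  A separate argument, given in
Section~\ref{sec:all-k}, saves an absolute constant for all $k$ at once.

\begin{theorem}\label{thm:all-k}
For every integer $k\ge2$, weighted $k$-set cover has a randomized
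polynomial-time algorithm whose expected weight is at most $H_k-1/144$ times the
LP optimum.
\end{theorem}

The proof of Theorem~\ref{thm:main} uses only the average size of the sets in
the fractional solution.  This has a consequence for graphs.  Arnautov and Payan
proved that an $n$-vertex graph of minimum degree $d$ has a dominating set of
size at most $H_{d+1}\,n/(d+1)$ \cite{arnautov,payan}.  The factor $H_{d+1}$ can
also be lowered by an unbounded amount.

\begin{corollary}\label{cor:domination}
Every $n$-vertex graph of minimum degree at least $d\ge1$ has a dominating set
of size at most $\alpha(d+1)\,n/(d+1)$.
\end{corollary}

We do not determine the second-order term.  For polynomial-time algorithms, the
best possible saving over $\ln k$ now lies between $\Omega(\log\log^*k)$ and,
unless $\mathsf{NP}\subseteq\mathsf{BPP}$, $O(\log\log k)$.

\paragraph*{Previous results.}
Table~\ref{tab:previous} lists the main earlier guarantees known to us.  For
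unit weights, Goldschmidt, Hochbaum, and Yu saved $1/6$ by stopping the greedy
algorithm early and finishing with a matching \cite{goldschmidt}.  Duh and
F\"urer saved $1/2$ by semi-local optimization \cite{duh}.  Set-packing
subroutines raised the saving for large $k$ to about $0.5902$
\cite{athanassopoulos} and then to about $0.6402$ \cite{furer}.  These factors
are stated relative to the integral optimum.

Less was known for general weights.  Hassin and Levin obtained
$H_k-(k-1)/k^9$ with a modified greedy algorithm \cite{hassin}.  Gupta, Lee, and
Li obtained $H_k-\Omega(\log^2k/k)$ by non-oblivious local search \cite{gupta}.
Both savings tend to zero as $k$ grows.

\begin{table}[htbp]
\centering
\small
\begin{tabular}{@{}llll@{}}
\toprule
\textbf{Weights} & \textbf{Guarantee} & \textbf{Saving as $k\to\infty$}
 & \textbf{Source}\\
\midrule
Unit    & $H_k$               & $0$      & \cite{johnson,lovasz}\\
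Unit    & $H_k-1/2$           & $1/2$    & \cite{duh}\\
Unit    & $H_k-0.6402+O(1/k)$ & $0.6402$ & \cite{furer}\\
\addlinespace
General & $H_k$                   & $0$ & \cite{chvatal}\\
General & $H_k-(k-1)/k^9$         & $0$ & \cite{hassin}\\
General & $H_k-\Omega(\log^2k/k)$ & $0$ & \cite{gupta}\\
\addlinespace
General & $H_k-1/144$ & $1/144$ & \textbf{this work}\\
General & $\ln k-\frac16\ln\log^*k+7$ & unbounded & \textbf{this work}\\
\bottomrule
\end{tabular}
\caption{Guarantees for $k$-set cover, with the saving measured from $H_k$.
Both new bounds are relative to the natural LP.}
\label{tab:previous}
\end{table}

Unbounded savings were known in other settings.  Slav\'ik showed that the
unweighted greedy algorithm has factor $\ln n-\ln\ln n+\Theta(1)$, where $n$ is
the size of the ground set \cite{slavik}.  This gives no improvement when $n$ is
much larger than $k$.  If every pair of elements lies in sets of very small
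total fractional value, the nibble method gives far better covers
\cite{frankl,kahn,alon}.  A general instance need not have this property.

Our argument has a parallel in the recent bound of Cong and Zhao for weighted matchoids
and matroid intersection \cite{cong}, whose coefficient for hypergraph matching
appears in \cite{anegg}.  They observe that the count behind the greedy bound
includes some elements several times, and that this surplus sums to the second
moment $\sum_e x_e^2$.  They then show that an optimal extreme point cannot have
a small second moment.  A similar quantity arises in covering.  Here the second
moment at a set $S$ is $\sum_R x_R|R\cap S|^2$, which measures how often two
elements of $S$ are covered together.  Counting tight constraints, as they do,
only gives coordinates of order $1/k$, and this is too weak for our purpose.  We
show directly that a fractional cover with small overlaps becomes far from
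optimal once most elements have been covered at random.

Several of our tools are standard.  These are randomized rounding with
alteration \cite{raghavan,srinivasan}, exponential clocks \cite{buchbinder}, the
size-bias coupling \cite{barbour}, and an energy-increment argument over widely
separated scales, as in the regularity lemma \cite{szemeredi}.  The idea of
favoring sets whose parts are all still uncovered comes from the nibble method.

\paragraph*{Organization.}
Section~\ref{sec:prelim} sets up the LP, the greedy bound, and the random
covering process.  Theorem~\ref{thm:main} is proved in Section~\ref{sec:gap}.
Section~\ref{sec:algorithm} states the algorithm and derives the two
corollaries.  Section~\ref{sec:all-k} proves Theorem~\ref{thm:all-k}.

\section{Preliminaries}\label{sec:prelim}

Let $V$ be the ground set, $\Sets$ the family of input sets, and $w\ge0$ the
weight vector.  The natural LP is
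\[
 \min\Bigl\{w\cdot x:\ x\ge0,\ \sum_{S\ni v}x_S\ge1\ \ \forall v\in V\Bigr\}.
\]
We put $H_0:=0$.  The value $\log^*k$ is the number of times $\log_2$ must be
applied to $k$ to reach a number that is at most $1$.

A \emph{fractional subcover} of $U\subseteq V$ is a finite family of sets
$B_a\subseteq U$ with coefficients $y_a\ge0$, such that each $B_a$ lies in a
specified input set, of weight $w_a$, and $\sum_{a:v\in B_a}y_a\ge1$ for all
$v\in U$.  Its \emph{harmonic cost} is $\sum_aw_ay_aH_{|B_a|}$.  Let $\Phi(U)$
be the minimum harmonic cost of a fractional subcover of $U$.

\begin{lemma}[Chv\'atal \cite{chvatal}]\label{lem:greedy}
For $U'\subseteq U$, the greedy algorithm covers $U'$ with weight at most
$\Phi(U)$.
\end{lemma}

\begin{proof}
The algorithm repeatedly buys a set of minimum weight per newly covered element
of $U'$.  Charge this ratio to each newly covered element.  List $B_a\cap U'$ in
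reverse order of coverage.  Just before the $r$th element was covered, at least
$r$ elements of $B_a\cap U'$ were uncovered, so its charge is at most $w_a/r$.
The charges in $B_a$ thus total at most $w_aH_{|B_a|}$.  Multiply by $y_a$ and
sum over $a$.
\end{proof}

From now on, fix a feasible solution $x$ and put $C:=w\cdot x$.  We assume
$C>0$, since otherwise the support of $x$ is a cover of weight zero.  Until
Section~\ref{sec:all-k}, we only assume that $k\ge2$ bounds the average set
size:
\begin{equation}\label{eq:average}
 \sum_{S\in\Sets}w_Sx_S|S|\le kC .
\end{equation}

\paragraph*{Pieces.}
We first make every covering constraint tight.  Start with one \emph{piece} of
value $x_S$ for each set $S$ in the support of $x$.  For each element $v$ in
turn, keep $v$ in pieces of total value exactly $1$ and delete it from the
others.  This requires splitting at most one piece into two copies that share
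its value.  We obtain finitely many pieces $S_i$ with values $x_i>0$ such that
\begin{equation}\label{eq:tight}
 \sum_{i:v\in S_i}x_i=1\qquad\forall v\in V .
\end{equation}
Each piece lies in an input set, its \emph{parent}, whose weight we denote by
$w_i$.  The values of the pieces with parent $S$ sum to $x_S$.  Define the
\emph{overlap} of two elements, and of two sets of elements, by
\[
 \delta(u,v):=\sum_{i:u,v\in S_i}x_i,\qquad
 \delta(A,B):=\sum_{u\in A}\sum_{v\in B}\delta(u,v).
\]
Note that $\delta(v,v)=1$.

\paragraph*{Clocks.}
Give each piece $i$ an independent exponential clock of rate $x_i$.  Let $U_t$
be the set of \emph{survivors} at time $t$, that is, the elements in no piece
whose clock has rung.  Put $n_i(t):=|S_i\cap U_t|$.  The clocks are memoryless.
Hence, given $U_s$, we can generate $U_t$ for $t\ge s$ by \emph{selecting} each
piece independently with probability $1-e^{-(t-s)x_i}$ and deleting the elements
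of the selected pieces.  By \eqref{eq:tight}, each element of $U_s$ survives
with probability $e^{-(t-s)}$.

For random variables $R_i$ indexed by the pieces, write
\[
 \avg{R_i}:=\frac1C\sum_iw_ix_i\,\E R_i .
\]
This is an expectation over the clocks and an independent random piece.  By
\eqref{eq:average},
\begin{equation}\label{eq:mean}
 \avg{n_i(t)}\le ke^{-t}.
\end{equation}

\section{The Integrality-Gap Bound}\label{sec:gap}

Buying the parents of all pieces that ring by time $T$ costs at most $TC$ in
expectation.  At time $T=\ln(k/\lambda)$, an average piece may still have
$\lambda$ survivors.  Covering them with the original values $x_i$ can have
harmonic cost about $C\ln\lambda$, which cancels the saving.  We show that a
much cheaper fractional subcover exists.

\begin{proposition}\label{prop:residual}
Let $\lambda\ge128$ be an integer with $\log^*k\ge14\lambda^6$, and let
$T:=\ln(k/\lambda)$.  Then
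\[
 \E\,\Phi(U_T)\le\frac{20\ln\lambda+18}{\lambda}\,C\le C .
\]
\end{proposition}

The proof has three steps.  First, pairs of survivors with large overlap make
$n_i(t)$ fluctuate.  The total fluctuation is bounded, so at some time before
$T$ most pieces contain few such pairs.  Second, at that time most pieces split
into small, nearly independent clusters, each of which is unlikely to have a
survivor at time $T$.  Third, we move fractional value to the pieces in which
many clusters do have a survivor.  Fix $\lambda$ and $T$ as in the proposition.

\subsection{Overlapping Pairs Force Fluctuation}

For $\ell\ge1$, let $Y_i(t,\ell)$ be the number of ordered pairs $(u,v)$ of
elements of $S_i\cap U_t$ with $\delta(u,v)\ge1/\ell$.  Pairs with $u=v$ are
included.

\begin{lemma}\label{lem:overlap}
Let $s\ge0$, $t\ge s+\ell$, and $b>0$.  Write $n:=n_i(t)$ and $Y:=Y_i(t,\ell)$.
Conditionally on $U_s$,
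\[
 \Cov(n,\min\{n,b\})\ge\tfrac12\,\E\bigl[Y\one_{n\le b}\bigr].
\]
\end{lemma}

\begin{proof}
Put $A:=S_i\cap U_s$ and $p:=e^{-(t-s)}$.  For $u\in A$, let $A^u$ be the set of
elements of $A$ that survive if all pieces containing $u$ are ignored, and put
$n^u:=|A^u|$.  Then $n^u\ge n$, and $A^u$ has the law of $A\cap U_t$ conditioned
on $u\in U_t$.  Therefore
\[
 \Cov(n,\min\{n,b\})
 =p\sum_{u\in A}\E\bigl[\min\{n^u,b\}-\min\{n,b\}\bigr]
 \ge p\sum_{u\in A}\E\bigl[(n^u-n)\one_{n^u\le b}\bigr].
\]
Let $D^u$ be the number of $v\in A^u$ with $\delta(u,v)\ge1/\ell$.  Given $A^u$,
each such $v$ lies in a selected piece containing $u$ with probability
$1-e^{-(t-s)\delta(u,v)}\ge1/2$.  Hence $\E[n^u-n\mid A^u]\ge D^u/2$.  Finally,
grouping the pairs counted by $Y$ by their first element gives
$p\sum_u\E[D^u\one_{n^u\le b}]=\E[Y\one_{n\le b}]$.
\end{proof}

\subsection{A Scale with Few Overlapping Pairs}

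For an integer $L\ge\lambda$, define
\[
 N(L):=\lambda L,\qquad \ell(L):=N(L)^{22N(L)^2}.
\]
If $L\le k$, call a piece $i$ \emph{good at scale $L$} when, at time
$t=\ln(k/L)$,
\begin{equation}\label{eq:good}
 n_i(t)\le N(L)\qquad\text{and}\qquad Y_i(t,\ell(L))\le L^2/\lambda^4 .
\end{equation}
Otherwise call it \emph{bad at scale $L$}.  This depends only on $U_t$.

\begin{lemma}\label{lem:scale}
There is an integer $L$ with $\lambda\le L\le k$ and
$\avg{\one_{i\text{ is bad at scale }L}}\le3/\lambda$.
\end{lemma}

\begin{proof}
Put $J:=4\lambda^6$, $L_0:=\lambda$, and $L_{j+1}:=L_j\,3^{\ell(L_j)}$.  For
$L\ge\lambda\ge128$ we have $N(L)\le L^2$.  Hence
$\ell(L)\le L^{44L^4}\le2^{L^6}$ and
$L\,3^{\ell(L)}\le2^{3\ell(L)}\le2^{2^{2^L}}$.  It follows that
$\log^*L_J\le\log^*\lambda+3J<14\lambda^6$, so $L_J<k$.  The times
$t_j:=\ln(k/L_j)$, for $0\le j\le J$, are therefore positive, and
$t_j-t_{j+1}\ge\ell(L_j)$.

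Let $Z_{i,j}:=n_i(t_j)/L_j$.  Then $\E[Z_{i,j}\mid U_{t_{j+1}}]=Z_{i,j+1}$, and
$\avg{Z_{i,j}}\le1$ by \eqref{eq:mean}.  We measure fluctuation with the concave
function
\[
 \psi(z):=\int_0^z\Bigl(1-\frac{\min\{r,\lambda\}}{\lambda}\Bigr)\,dr ,
\]
which satisfies $0\le\psi(z)\le z$.  For $0\le\nu\le\lambda$ and $z\ge0$,
\begin{equation}\label{eq:bregman}
 \psi(\nu)+\psi'(\nu)(z-\nu)-\psi(z)
 =\frac1\lambda\int_\nu^z(\min\{r,\lambda\}-\nu)\,dr
 \ge\frac{(z-\nu)(\min\{z,\lambda\}-\nu)}{2\lambda}.
\end{equation}
Indeed, equality holds for $z\le\lambda$, and for $z>\lambda$ the integrand is
concave and lies above its chord.

Condition on $U_{t_{j+1}}$.  If $Z_{i,j+1}\le\lambda$, apply \eqref{eq:bregman}
with $\nu=Z_{i,j+1}$ and $z=Z_{i,j}$, and take expectations.  The linear term
vanishes.  The right side becomes
$\Cov(Z_{i,j},\min\{Z_{i,j},\lambda\})/(2\lambda)$, which we bound by
Lemma~\ref{lem:overlap} with $b=\lambda L_j$.  If $Z_{i,j+1}>\lambda$, use
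Jensen's inequality instead.  Together the two cases give
\[
 \avg{\psi(Z_{i,j+1})}-\avg{\psi(Z_{i,j})}\ge\frac{\sigma_j}{4\lambda},
 \quad\text{where }
 \sigma_j:=\avg{\frac{Y_i(t_j,\ell(L_j))}{L_j^2}\,
 \one_{Z_{i,j+1}\le\lambda}\,\one_{Z_{i,j}\le\lambda}}.
\]
Summed over $0\le j<J$, the left side is at most $\avg{\psi(Z_{i,J})}\le1$.  So
some $j$ has $\sigma_j\le4\lambda/J=\lambda^{-5}$.

Take $L:=L_j$, and apply Markov's inequality to a random piece.  Each of the
events $Z_{i,j+1}>\lambda$ and $Z_{i,j}>\lambda$ has probability at most
$1/\lambda$.  The probability that neither occurs but the second condition in
\eqref{eq:good} fails is at most $\lambda^4\sigma_j\le1/\lambda$.
\end{proof}

\subsection{Good Pieces Split into Small Clusters}\label{sec:clusters}

Fix $L$ from Lemma~\ref{lem:scale}; ``good'' and ``bad'' now refer to this
scale.  Set
\[
 N:=\lambda L,\qquad \beta:=N^{-2N},\qquad M:=\beta^{-4},\qquad
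 \ell:=\ell(L)=\beta^{-11N}.
\]
Write $W:=U_{\ln(k/L)}$, $A_i:=S_i\cap W$, and $U:=U_T$.  Throughout this
subsection and the next, we condition on $W$.  The remaining time is
$\tau:=\ln(L/\lambda)$, and each element of $W$ belongs to $U$ with probability
$\lambda/L$.

Call a piece \emph{huge} if $|A_i|>M$.  Good pieces are not huge.  Call $u\in W$
\emph{crowded} if the huge pieces containing $u$ have total value more than
$\beta$.  Let $\delta^\circ(u,v)$ be the total value of the non-huge pieces
containing both $u$ and $v$.  For $u\in W$, \eqref{eq:tight} and the definitions
give
\begin{equation}\label{eq:truncated}
 \sum_{v\in W}\delta^\circ(u,v)\le M,
 \qquad
 \delta(u,v)\le\delta^\circ(u,v)+\beta\quad\text{if $u$ is not crowded}.
\end{equation}

\begin{lemma}\label{lem:clusters}
For each good piece $i$ there are a set $A_i^*\subseteq A_i$ of uncrowded
elements and a partition of $A_i^*$ into \emph{clusters}, such that the
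following hold.
\begin{enumerate}
\item[(i)] Every cluster has at most $L/\lambda^2$ elements.
\item[(ii)] If $u$ and $v$ lie in different clusters of one piece, then
 $\delta^\circ(u,v)<\beta^5$, and hence $\delta(u,v)\le2\beta$.
\item[(iii)] For each uncrowded $u\in W$, the good pieces with
 $u\in A_i\setminus A_i^*$ have total value at most $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be the graph on $W$ in which distinct $u,v$ are adjacent when
$\delta^\circ(u,v)\ge\beta^5$.  By \eqref{eq:truncated}, its maximum degree is at
most $\beta^{-9}$.  So the ball $\Gamma(u)$ of radius $N$ around $u$ has at most
$(1+\beta^{-9})^N\le\beta^{-10N}$ elements.

Let $A_i^*$ consist of the uncrowded $u\in A_i$ such that
$\delta(u,v)\ge1/\ell$ for all $v\in A_i\cap\Gamma(u)$.  The clusters are the
components of $G[A_i^*]$.  This gives (ii).

Since $|A_i|\le N$, any two elements $u,v$ of a cluster $Q$ are within distance
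$N$ in $G$.  Thus $\delta(u,v)\ge1/\ell$.  By \eqref{eq:good},
$|Q|^2\le L^2/\lambda^4$, which is (i).

Every piece counted in (iii) contains $u$ together with some $v\in\Gamma(u)$ for
which $\delta(u,v)<1/\ell$.  These pieces have total value at most
$|\Gamma(u)|/\ell\le\beta^N\le\beta$.
\end{proof}

\subsection{Reweighting Toward Surviving Clusters}

Sets of elements with small overlap evolve almost independently.

\begin{lemma}\label{lem:factor}
Let $Q_1,\dots,Q_r\subseteq W$ be arbitrary sets, and let $g_a\in[0,\lambda]$ be
a function of $U\cap Q_a$ for each $a$.  Then
\[
 \Bigl|\E\prod_{a}g_a-\prod_a\E g_a\Bigr|
 \le\lambda^r\tau\sum_{a<b}\delta(Q_a,Q_b).
\]
\end{lemma}

\begin{proof}
First let $f,g\in[0,1]$ be functions of $U\cap A$ and $U\cap B$, respectively.
Reveal which of the pieces meeting both $A$ and $B$ are selected, and let
$\bar f,\bar g$ be the resulting conditional expectations.  Given this
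information, $f$ and $g$ depend on disjoint families of pieces.  Hence
$\Cov(f,g)=\Cov(\bar f,\bar g)$.  With probability at least
$1-\tau\delta(A,B)$, none of the revealed pieces is selected, and on this event
$\bar f$ and $\bar g$ are constant.  Both therefore have variance at most
$\tau\delta(A,B)$.  By Cauchy--Schwarz, $|\Cov(f,g)|\le\tau\delta(A,B)$.

Now divide every $g_a$ by $\lambda$ and use induction on $r$, applying this
bound with $A=Q_1\cup\dots\cup Q_{r-1}$ and $B=Q_r$.
\end{proof}

For a cluster $Q$, let $p_Q:=\Pr[U\cap Q\ne\varnothing]$.  By
Lemma~\ref{lem:clusters}(i), $p_Q\le|Q|\lambda/L\le1/\lambda$.  Hence
\[
 g_Q:=\begin{cases}
 \lambda&\text{if }U\cap Q\ne\varnothing,\\[2pt]
 \dfrac{1-\lambda p_Q}{1-p_Q}&\text{otherwise}
 \end{cases}
\]
takes values in $[0,\lambda]$ and has mean $1$.  For a good piece $i$, let $F_i$
be the product of $g_Q$ over its clusters.  For $u\in A_i^*$, let $F_{i,u}$ be
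the same product without the cluster containing $u$.  Then
\begin{equation}\label{eq:boost}
 F_i=\lambda F_{i,u}\qquad\text{whenever }u\in A_i^*\cap U .
\end{equation}
We will give piece $i$ a coefficient proportional to $x_iF_i/\lambda$.  Its mean
is about $x_i/\lambda$, but a survivor $u$ receives $x_iF_{i,u}$ from it.  To
track what $u$ receives in total, let $I_u$ be the set of good pieces with
$u\in A_i^*$, and put
\[
 m_u:=\sum_{i\in I_u}x_i\le1,\qquad X_u:=\sum_{i\in I_u}x_iF_{i,u}.
\]
Call $u\in W$ \emph{deficient} if $X_u<m_u-1/4$.

\begin{lemma}\label{lem:moments}
For every good piece $i$ and every $u\in A_i^*$, we have $\E F_i\le2$ and
$\E[F_i\one_{u\in U}]\le2\lambda^2/L$.  Every $u\in W$ is deficient with
probability at most $1/N$.
\end{lemma}

\begin{proof}
Put $\varepsilon:=\lambda^{2N}\tau N^2\beta$.  Since $128^2\le\lambda^2\le N$
and $\tau\le N$, we have $\varepsilon\le N^{3-N}\le1/(96N)$.

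A good piece has at most $N$ clusters.  By Lemma~\ref{lem:clusters}(ii), the sum
of $\delta(Q,Q')$ over its unordered pairs of distinct clusters is at most
$N^2\beta$.  Lemma~\ref{lem:factor} now gives
\[
 |\E F_i-1|\le\varepsilon,\qquad
 |\E F_{i,u}-1|\le\varepsilon,\qquad
 \E[F_i\one_{u\in U}]\le\lambda^2/L+\varepsilon .
\]
For the last bound, replace the factor of the cluster containing $u$ by
$\lambda\one_{u\in U}$ and use \eqref{eq:boost}.  This proves the first
statement.

Fix $u\in W$.  For $i\in I_u$, let $B_i$ be $A_i^*$ without the cluster
containing $u$.  For $i,i'\in I_u$, possibly equal, apply Lemma~\ref{lem:factor}
to the at most $2N$ factors of $F_{i,u}F_{i',u}$.  Together with the bounds on
$\E F_{i,u}$ and $\E F_{i',u}$, this yields
\begin{equation}\label{eq:pair}
 \E[(F_{i,u}-1)(F_{i',u}-1)]
 \le4\varepsilon+\lambda^{2N}\tau\,\delta(B_i,B_{i'}).
\end{equation}
We bound the last term on average over $i'$.  For every $v'\in W$,
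\[
 \sum_{i'\in I_u:\,v'\in B_{i'}}x_{i'}\le\beta^5 .
\]
Indeed, the sum is at most $\delta^\circ(u,v')$, and if it is nonempty, then $u$
and $v'$ lie in different clusters of some piece.  Every $v\in B_i$ is
uncrowded, so \eqref{eq:truncated} gives
\[
 \sum_{i'\in I_u}x_{i'}\sum_{v'\in B_{i'}}\delta(v,v')
 \le N\beta+\beta^5\sum_{v'\in W}\delta^\circ(v,v')
 \le N\beta+\beta^5M\le2N\beta .
\]
Summing over $v\in B_i$, we get $\sum_{i'}x_{i'}\delta(B_i,B_{i'})\le2N^2\beta$.
Multiply \eqref{eq:pair} by $x_ix_{i'}$ and sum over $i,i'\in I_u$ to obtain
$\E(X_u-m_u)^2\le6\varepsilon$.  By Markov's inequality, $u$ is deficient with
probability at most $96\varepsilon\le1/N$.
\end{proof}

\subsection{Cost Aggregation}

\begin{proof}[Proof of Proposition~\ref{prop:residual}]
We build a fractional subcover of $U$ from four families.  A set taken from
piece $i$ has weight $w_i$.
\begin{enumerate}
\item[(a)] For each huge piece $i$, take $A_i\cap U$ with coefficient
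 $x_i/\beta$.
\item[(b)] For each bad piece $i$, take $A_i\cap U$ with coefficient $2x_i$.
\item[(c)] For each good piece $i$, take $A_i^*\cap U$ with coefficient
 $2x_iF_i/\lambda$.
\item[(d)] For each deficient $u\in U$ and each piece $i$ containing $u$, take
 $\{u\}$ with coefficient $x_i$.
\end{enumerate}
Family (a) covers the crowded elements of $U$, and (d) covers the deficient
ones.  Let $u\in U$ be neither, and let $b_u$ be the total value of the bad
pieces containing $u$.  Lemma~\ref{lem:clusters}(iii) gives
$b_u+m_u\ge1-\beta$.  By \eqref{eq:boost}, the coverage of $u$ by (b) and (c) is
\[
 2(b_u+X_u)\ge2(1-\beta-1/4)\ge1 .
\]

We now bound the expected harmonic cost of each family, divided by $C$.
Expectations are again over all clocks.  By \eqref{eq:mean}, $\avg{|A_i|}\le L$
and $\avg{|A_i\cap U|}\le\lambda$.  Put $h:=H_{\lambda^2}\le1+2\ln\lambda$, and
note that $H_n\le h+n/\lambda^2$ for all $n\ge0$.

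For $n>M$ we have $H_n/n\le H_M/M\le2/\sqrt M=2\beta^2$.  So (a) contributes at
most $2\beta L\le1/\lambda$.  By Lemma~\ref{lem:scale}, (b) contributes at most
\[
 2h\avg{\one_{i\text{ is bad}}}+\frac2{\lambda^2}\avg{|A_i\cap U|}
 \le\frac{6h+2}{\lambda}.
\]
For a good piece, Lemma~\ref{lem:moments} gives
\[
 \E\bigl[F_iH_{|A_i^*\cap U|}\bigm|W\bigr]
 \le h\,\E[F_i\mid W]
 +\frac1{\lambda^2}\sum_{u\in A_i^*}\E[F_i\one_{u\in U}\mid W]
 \le2h+\frac{2|A_i|}{L}.
\]
So (c) contributes at most $(4h+4)/\lambda$.  By the same lemma, (d) contributes
at most $\avg{|A_i|}/N\le1/\lambda$.  The total is at most
$(10h+8)/\lambda\le(20\ln\lambda+18)/\lambda$, which is less than $1$ for
$\lambda\ge128$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x$ be an optimal LP solution, so that \eqref{eq:average} holds, and put
\begin{equation}\label{eq:lambda}
 \lambda:=\bigl\lfloor(\log^*k/14)^{1/6}\bigr\rfloor .
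\end{equation}
If $\lambda\ge128$, buy the parents of the pieces that ring by time
$T=\ln(k/\lambda)$, and cover the rest greedily.  By Lemma~\ref{lem:greedy} and
Proposition~\ref{prop:residual}, the expected weight is at most $(T+1)C$.  Since
$\ln\lambda\ge\frac16\ln\log^*k-2$, we have
\begin{equation}\label{eq:large}
 T+1\le\alpha(k)-4 .
\end{equation}
If $\lambda<128$, then $\frac16\ln\log^*k<\ln128+\frac16\ln14<5.3$.  In this
case use $x$ itself as a fractional subcover.  The bound $H_n\le1+\ln(1+n)$,
Jensen's inequality, and \eqref{eq:average} give
\begin{equation}\label{eq:small}
 \Phi(V)\le(1+\ln(1+k))\,C\le(\ln k+1.5)\,C\le\alpha(k)\,C .
\end{equation}
In both cases some cover has weight at most $\alpha(k)C$.
\end{proof}

\section{A Sample-and-Greedy Algorithm}\label{sec:algorithm}

The pieces, the scale $L$, and the clusters are needed only in the analysis.  By
Lemma~\ref{lem:greedy}, the greedy algorithm does as well as the best fractional
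subcover without computing it.  This leaves the procedure in
Figure~\ref{fig:algorithm}.

\begin{figure}[h]
\centering
\fbox{\begin{minipage}{0.8\textwidth}
\underline{\textsc{SampleAndGreedy}$(x,k)$:}\\[3pt]
\hspace*{1em}define $\lambda$ by \eqref{eq:lambda}\\
\hspace*{1em}if $\lambda\ge128$, set $R\gets\lceil\ln(k/\lambda)\rceil$;
 otherwise set $R\gets0$\\
\hspace*{1em}buy each $S\in\Sets$ independently with probability
 $\min\{1,Rx_S\}$\\
\hspace*{1em}cover the remaining elements by the greedy algorithm\\
\hspace*{1em}return all sets bought
\end{minipage}}
\caption{Rounding a fractional cover $x$.}
\label{fig:algorithm}
\end{figure}

\begin{lemma}\label{lem:algorithm}
If $x$ is feasible and satisfies \eqref{eq:average}, then
\textsc{SampleAndGreedy} returns a cover of expected weight at most
$\alpha(k)\,w\cdot x$.
\end{lemma}

\begin{proof}
For $\lambda<128$, this follows from Lemma~\ref{lem:greedy} and
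\eqref{eq:small}.  Otherwise let $T:=\ln(k/\lambda)$.  The events that some piece
with parent $S$ rings by time $T$ are independent for different $S$.  They have
probabilities $1-e^{-Tx_S}\le\min\{1,Rx_S\}$.  We can therefore couple the
sampling step with the clocks so that every element it leaves uncovered belongs
to $U_T$.  Sampling costs at most $RC\le(T+1)C$ in expectation.  The greedy step
costs at most $\E\,\Phi(U_T)\le C$ in expectation.  Now apply \eqref{eq:large}.
\end{proof}

Corollary~\ref{cor:algorithm} follows by running the procedure on an optimal LP
solution.  It needs one LP solve, one round of sampling, and one greedy run.

\begin{proof}[Proof of Corollary~\ref{cor:domination}]
For each vertex $v$, choose a set $D_v$ of exactly $d+1$ vertices in its closed
neighborhood.  For each vertex $u$, create the set $S_u:=\{v:u\in D_v\}$ with
weight $1$ and value $1/(d+1)$.  This is a fractional cover of weight $n/(d+1)$.
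The sets have average size $d+1$, so \eqref{eq:average} holds with $k=d+1$.  The
indices of the sets in any cover form a dominating set, and
Lemma~\ref{lem:algorithm} gives the bound.
\end{proof}

\section{A Constant Saving for Every \texorpdfstring{$k$}{k}}\label{sec:all-k}

We now assume that $k\ge2$ is an integer and that every input set has at most
$k$ elements.  We stop the clocks when most pieces have at most two survivors,
and finish with an edge cover.  This last step follows Goldschmidt, Hochbaum,
and Yu \cite{goldschmidt}, who used it for unit weights.

We need the following fact.  If $z$ is a fractional matching in a multigraph,
then some random matching contains each edge $f$ with probability exactly
$\frac23z_f$.  This is the graph case of the bound $p-1+1/p$ with $p=2$
\cite{furedi,cong}.

A \emph{pair cover} of $U\subseteq V$ is a cover of $U$ by sets of size at most
two, each contained in an input set and charged the weight of that set.  Finding
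a minimum-weight pair cover is a weighted edge cover problem, so it takes
polynomial time \cite{schrijver}.

\begin{lemma}\label{lem:pairs}
Let $U\subseteq V$ and $n_i:=|S_i\cap U|$.  Then $U$ has a pair cover of weight
at most $\sum_iw_ix_i\bigl(\frac23n_i+\frac13\one_{n_i=1}\bigr)$.
\end{lemma}

\begin{proof}
For each piece with $n_i\ge2$, join every two elements of $S_i\cap U$ by an edge
of weight $w_i$ and value $x_i/(n_i-1)$.  The total value $d_v$ at $v\in U$ is
the total value of these pieces at $v$, so $d_v\le1$.  The random matching
above has expected weight $\frac13\sum_{i:n_i\ge2}w_ix_in_i$.  It misses $v$
with probability $(1-d_v)+d_v/3$.  Cover each missed element by a singleton from
a cheapest set containing it.  By \eqref{eq:tight}, the expected cost for $v$ is
at most
\[
 \sum_{i:v\in S_i,\ n_i=1}w_ix_i+\frac13\sum_{i:v\in S_i,\ n_i\ge2}w_ix_i .
\]
Summing over $v$ and adding the weight of the matching proves the lemma.
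\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all-k}]
Form the pieces of an optimal LP solution.  Choose $q$ uniformly from $(0,1/k)$,
and run the clocks until time $t:=\ln(1/q)$.  When a piece rings, buy its parent
if the piece still contains a survivor.  At time $t$, buy the input sets
underlying a minimum-weight pair cover of $U_t$.  As usual, we assume that
continuous random variables can be sampled exactly.

Fix a piece $i$, and let $P(s):=\Pr[n_i(s)=0]$.  For fixed $t$, this piece
causes a purchase in the first phase with probability
$x_i\int_0^t(1-P(s))\,ds$.  A last survivor is covered at rate $1$, so
$P'(t)\ge\Pr[n_i(t)=1]$.  By Lemma~\ref{lem:pairs}, the piece contributes at
most $w_ix_ic_P(t)$ to the expected weight, where
\[
 c_P(t):=\int_0^t(1-P(s))\,ds+\tfrac23ke^{-t}+\tfrac13P'(t).
\]
The time $t$ has density $ke^{-t}$ on $(\ln k,\infty)$.  Integration by parts
gives
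\[
 \E\,c_P(t)=\int_0^{\ln k}(1-P(s))\,ds
 +\int_{\ln k}^\infty ke^{-s}\bigl(1-\tfrac23P(s)\bigr)\,ds
 +\frac{1-P(\ln k)}3 .
\]
This expression does not increase when $P$ increases pointwise.  Harris's
inequality states that increasing events in a product space are positively
correlated \cite{harris}.  It gives $P(s)\ge P_0(s):=(1-e^{-s})^k$.  So it
suffices to show that $\E\,c_{P_0}(t)\le H_k-1/144$.

We have $\int_0^\infty(1-P_0(s))\,ds=H_k$.  Expanding $P_0$ by the binomial
theorem gives
\[
 H_k-c_{P_0}(t)=\sum_{j\ge2}(-1)^j\binom kjq^j\Bigl(\frac j3-\frac1j\Bigr).
\]
Since $\E q^j=k^{-j}/(j+1)$, it follows that
\[
 H_k-\E\,c_{P_0}(t)=\sum_{j\ge2}(-1)^ja_j,
 \qquad a_j:=\binom kjk^{-j}\,\frac{j^2-3}{3j(j+1)} .
\]
For $j\ge4$, the last fraction lies in $[1/5,1/3]$, while $\binom kjk^{-j}$
shrinks by a factor of at least $5$ at each step.  Thus
$a_4\ge a_5\ge\cdots\ge0$, and the sum is at least $(a_2-a_3)+(a_4-a_5)$.

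Put $r:=1/k$.  Then $a_2-a_3=r(1-r)/18$.  For $2\le k\le6$, this is already at
least $5/648>1/144$.  For $k\ge6$, it is at least $r/24$, and
\[
 a_4-a_5\ge(1-r)(1-2r)(1-3r)\Bigl(\frac{13}{1440}-\frac{11}{5400}\Bigr)
 \ge\frac{1-6r}{144}=\frac1{144}-\frac r{24}.
\]
In both cases the saving is at least $1/144$.  Summing over the pieces completes
the proof.
\end{proof}

The iterated logarithm in Theorem~\ref{thm:main} comes from
Lemma~\ref{lem:scale}.  The overlap threshold in Section~\ref{sec:clusters}
depends on the sizes of the pieces, and this forces consecutive scales to be
exponentially far apart.  A reweighting whose threshold does not depend on these
sizes could give a larger saving.  Whether the integrality gap is at most
$\ln k-\Omega(\ln\ln k)$ remains open.

\end{document}
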